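\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\VV}{\mathbb V}
\newcommand{\Baff}{\mathscr B^{\rm aff}_{r,t}}
\newcommand{\Bpq}{\mathscr B^{p,q}_{r,t}(m,n)}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\cx}{{\times}}
\newcommand{\ci}{{\circ}}
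\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\title[The exact range of super Schur-Weyl duality]{Affine walled Brauer algebras and the exact range of super Schur-Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a finite dimensional Kac module or irreducible module of $\gl_{m|n}$, and let $V$ be the natural module. We prove that the affine walled Brauer algebra maps onto the endomorphism algebra of $V^{\otimes r}\otimes M\otimes (V^*)^{\otimes t}$ if and only if $r+t<d(M)$, where $d(M)$ is read off explicitly from the weight diagram of $M$. For a Kac module, $d(M)$ is finite exactly when $M$ is atypical. For the Kac modules considered by Rui and Su we obtain a closed formula for $d(M)$. We also show that their level two walled Brauer algebra maps isomorphically onto the endomorphism algebra if and only if $r+t\le\min\{m,n\}$, whether or not the Kac module is typical.
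\end{abstract}

\maketitle

\section{Introduction}

Classical Schur-Weyl duality says that permutations account for all endomorphisms of a tensor power of the natural module $V$. When copies of $V^*$ are allowed, symmetric groups give way to the walled Brauer algebras of Koike \cite{Koi} and Turaev \cite{Tur}, and this remains true for the Lie superalgebra $\g=\gl_{m|n}$ \cite{BS,CW}. If one more tensor factor $M$ is inserted, the Casimir element produces new endomorphisms. Brundan and Stroppel took $M$ to be a typical Kac module with highest weight
\[
\lambda_{pq}=(p,\dots,p\,|\,-q,\dots,-q).
\]
They showed that the degenerate affine Hecke algebra maps onto $\End_\g(M\otimes V^{\otimes r})$ for all $r$ \cite[Theorem~3.21]{BS4}.

In order to treat the modules $M^{rt}=V^{\otimes r}\otimes M\otimes(V^*)^{\otimes t}$, Rui and Su \cite{RS} introduced affine walled Brauer algebras $\Baff$ and their level two quotients $\Bpq$; see also \cite{Sa}. Their super Schur-Weyl duality \cite[Theorem~5.16]{RS} identifies $\Bpq$ with the endomorphism algebra of $M^{rt}$ under three hypotheses: $M$ is the Kac module $K_{\lambda_{pq}}$, this module is typical, and $r+t\le\min\{m,n\}$. In \cite{RS2} they extended the duality, as a surjection, to $r+t>\min\{m,n\}$, still with typical $\lambda_{pq}$. Bases of the cyclotomic algebras were obtained in \cite{RS2} and by Brundan, Comes, Nash and Reynolds \cite{BCNR}.

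The purpose of this paper is to remove all three hypotheses. Let $\lambda$ be any integral dominant weight, and let $M$ be the Kac module $K_\lambda$ or the irreducible module $L_\lambda$. We attach to $M$ a number $d(M)\in\Z^{\ge2}\cup\{\infty\}$, the least degree of certain patterns in the weight diagram of $\lambda$ (cf.~Definition~\ref{obs}). Our main result (cf.~Theorem~\ref{main}) is that, for all $m,n,r,t$,
\[
\Baff\text{ maps onto }\End_\g(M^{rt})\quad\Longleftrightarrow\quad r+t<d(M).
\]
In particular, a Kac module satisfies the duality in all degrees if and only if it is typical.

For $\lambda=\lambda_{pq}$ the answer takes a closed form (cf.~Theorem~\ref{level2}). The map from $\Bpq$ is an isomorphism if and only if $r+t\le\min\{m,n\}$, with no condition on $p,q$. If $\lambda_{pq}$ has degree of atypicality $k\ge1$, then
\begin{equation}\label{closed}
d(K_{\lambda_{pq}})=
\begin{cases}
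m+n&\text{if }k=1,\\[2pt]
1+\min\limits_{\substack{i+j=k\\ i,j\ge1}}\big(i(i+c_-)+j(j+c_+)\big)&\text{if }k\ge2,
\end{cases}
\end{equation}
where $c_-=|p-q|$ and $c_+=|p-q+m-n|$. For instance, for the Kac module of $\gl_{m|m}$ with highest weight zero, surjectivity holds precisely when $r+t\le\lceil m^2/2\rceil$. On the other hand, $d(L_{\lambda_{pq}})=\infty$ for all $p,q$.

Our proofs rely on translation functors and on their description by crossingless matchings, which comes from \cite{B,BS4}. We need the isomorphisms between such functors to be induced by diagrams with dots. This is in the spirit of the general theory of \cite{BSW}, and we give a direct argument using skew Howe duality as in \cite{CKM}. Surjectivity in all degrees is an analogue of Kostant's problem. For $\mathfrak{sl}_N$, that problem was solved by Mackaay, Mazorchuk and Miemietz \cite{MMM} for simple modules indexed by fully commutative permutations, and by Mazorchuk and Srivastava \cite{MS} for regular parabolic Verma modules of minimal and maximal parabolics. The idea of comparing the images of a module under two different matchings appears in those papers, although we do not use their results. The exact degree comes from a new count of the strands of a matching which cross a vertical line.

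The paper is arranged in the following way. Section~2 fixes notation and defines $d(M)$. Section~3 reduces the problem to a question about pairs of cap systems. In Section~4 we show that all homomorphisms in degrees below $d(M)$ come from diagrams, and in Section~5 we construct one in degree $d(M)$ which does not. The duality theorems are deduced in Section~6.

\section{Tensor modules and weight diagrams}

We work over $\C$, with $m,n\ge1$ and $\g=\gl_{m|n}$. Put $[i]=\bar0$ for $i\le m$ and $[i]=\bar1$ for $i>m$, and let
\[
\Omega=\sum_{i,j}(-1)^{[j]}E_{ij}\otimes E_{ji}.
\]
A weight $\lambda=\sum_i\lambda_i\varepsilon_i$ is \emph{integral dominant} if $\lambda_i-\lambda_{i+1}\in\Z^{\ge0}$ for $i\ne m,m+n$. In this case, $L^0_\lambda$ is the irreducible $\g_{\bar0}$-module with highest weight $\lambda$, the Kac module $K_\lambda$ is induced from $L_\lambda^0$ through the block upper triangular subalgebra, and $L_\lambda$ is the irreducible quotient of $K_\lambda$.

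Fix such a $\lambda$, and let $M$ be $K_\lambda$ or $L_\lambda$, so that $\End_\g(M)=\C$. We consider finite dimensional weight modules with weights in $\lambda+\sum_i\Z\varepsilon_i$, in which a vector of weight $\mu$ has parity $\sum_{i>m}(\mu_i-\lambda_i)$. All homomorphisms between them are even.

Label the factors of $M^{rt}$ by $r,\dots,1,0,\bar1,\dots,\bar t$, and write $\Omega_{ab}$ for $\Omega$ acting on the factors $a,b$. The affine walled Brauer algebra of \cite[Definition~2.7]{RS} has generators $s_i,\bar s_j,e_1,x_1,\bar x_1$ and parameters $\omega_k$. It acts on the right of $M^{rt}$ by
\begin{equation}\label{action}
s_i=\Omega_{i+1,i},\quad \bar s_j=\Omega_{\bar j,\overline{j+1}},\quad e_1=-\Omega_{1\bar1},\quad x_1=-\Omega_{10},\quad \bar x_1=-\Omega_{0\bar1},
\end{equation}
the parameters being specialized to the scalars for which $e_1x_1^ke_1=\omega_ke_1$. The minus signs make $e_1^2=(m-n)e_1$, and do not affect the image. We denote the resulting homomorphism by
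\[
\Phi^{rt}_M:\Baff\to\End_\g(M^{rt})^{\rm op}.
\]

We use the weight diagrams of \cite{BS4}. For an integral dominant weight $\mu$, put
\[
a_i=\mu_i+1-i\quad(1\le i\le m),\qquad b_j=j-m-\mu_{m+j}\quad(1\le j\le n).
\]
The \emph{vertices} are the elements of $(a_1+\Z)\cup(b_1+\Z)$. A vertex $z$ carries a \emph{particle of the first kind} if $z\in\{a_i\}$, and a \emph{particle of the second kind} if $z\notin\{b_j\}$. It is labelled
\[
\cx\ \text{(both kinds)},\qquad \dn\ \text{(first only)},\qquad \up\ \text{(second only)},\qquad \ci\ \text{(none)}.
\]
The vertices labelled $\dn$ or $\up$ are called \emph{active}. Almost all labels are $\up$. The number of $\dn$'s is the degree of atypicality, and $\mu$ is \emph{typical} if there is none. In that case $K_\mu=L_\mu$. The \emph{type} of $\mu$ is the function $\gamma$ for which $\gamma_z\in\{0,1,2\}$ is the number of particles at $z$.

\begin{definition}\label{obs}
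Let $[u,v]$ be an interval of vertices whose end points are active in $\lambda$, and read the labels of its active vertices from left to right. We call $[u,v]$ an \emph{obstruction} for $K_\lambda$ if the resulting sequence is one of
\[
\up\dn\up,\qquad \dn\up\dn,\qquad \up^i\dn^{i+j}\up^j,\qquad \dn^i\up^{i+j}\dn^j\qquad(i,j\ge1),
\]
and an \emph{obstruction} for $L_\lambda$ if it is
\[
\dn^i\up^i\dn^j\up^j\qquad(i,j\ge1).
\]
For $u\le z<v$, let $h_u(z)$ be the number of $\dn$'s minus the number of $\up$'s in $[u,z]$. The \emph{degree} of the obstruction is
\[
\sum_{z=u}^{v-1}\max\{1,|h_u(z)|\},
\]
where $z$ runs over all vertices, active or not. The \emph{critical degree} $d(M)$ is the least degree of an obstruction for $M$, and $d(M)=\infty$ if there is none.
\end{definition}

\begin{lemma}\label{finite}
We have $d(K_\lambda)=\infty$ if and only if $\lambda$ is typical.
\end{lemma}

\begin{proof}
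Every obstruction contains a $\dn$. Conversely, if $\lambda$ is atypical, split the sequence of active labels into \emph{runs}, that is, maximal strings of equal labels. Take a shortest finite run. Both neighbouring runs are at least as long, so it is the middle run of an obstruction.
\end{proof}

For a module $N$, let $\F_zN$ be the generalized $z$-eigenspace of $\Omega$ on $N\otimes V$. Let $\E_zN$ be the generalized $z$-eigenspace of $-\Omega-(m-n)$ on $N\otimes V^*$. These functors are exact. We recall the following standard facts; see \cite{B} and \cite[\S2]{BS4}.

\begin{enumerate}
\item[(T1)] The module $\F_zK_\mu$ has a filtration with one section $K_\nu$ for each way of obtaining $\nu$ from $\mu$ by moving a particle from $z$ to $z+1$, where no particle of the same kind is present. The same holds for $\E_zK_\mu$, with a particle moved from $z+1$ to $z$. Displaying only the labels at $z,z+1$, there is an exact sequence
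\begin{equation}\label{ses}
0\to K(\up\dn)\to\F_zK(\cx\ci)\to K(\dn\up)\to0.
\end{equation}
\item[(T2)] Kac modules of different types have different central characters.
\end{enumerate}

Indeed, $K_\mu\otimes V$ is induced from $L^0_\mu\otimes V$, so its sections are the $K_{\mu+\varepsilon_i}$ with $\mu+\varepsilon_i$ dominant, and those with $i\le m$ form a submodule. On such a section $\Omega$ acts as $a_i$ if $i\le m$, and as $b_j-1$ if $i=m+j$. The case of $V^*$ is similar. For (T2), recall that $\sum_ia_i^k-\sum_jb_j^k$ is the eigenvalue of a central element for each $k$. Neither argument needs $a_1,b_1$ to be integers.

We say that a module has type $\gamma$ if the highest weights of all its composition factors do. By (T1) and (T2), if $N$ has type $\gamma$, then $\F_zN$ is the summand of $N\otimes V$ whose type is obtained by lowering $\gamma_z$ and raising $\gamma_{z+1}$ by one. The functor $\E_z$ has the analogous description. Hence these functors commute with the contravariant duality which fixes the irreducible modules.

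A \emph{word} $X$ is a composite of \emph{letters} $\E_z,\F_z$, the rightmost letter being applied first. We write $X^*$ for the word obtained by reversing $X$ and exchanging $\E_z$ with $\F_z$.

\section{Diagrammatic homomorphisms and crossingless matchings}

Let $T,T'$ be tensor products of copies of $V$ and $V^*$, and let $N$ be a module. A map $N\otimes T\to N\otimes T'$ is called \emph{$N$-diagrammatic} if it is a linear combination of composites of the following maps:
\begin{itemize}
\item flips, evaluations and coevaluations of adjacent factors $V,V^*$;
\item \emph{dots}, that is, $\Omega$ acting on a factor $V$ or $V^*$ and on the tensor product of everything to its left.
\end{itemize}
Each such expression is natural in $N$. The projection of $N\otimes T$ onto a summand $XN$ is a polynomial in the dots, so we may also speak of $N$-diagrammatic maps $XN\to YN$.

These maps are the images of the morphisms of the affine oriented Brauer category. By \cite[Theorem~1.2]{BCNR}, its morphism spaces are spanned by oriented Brauer diagrams with dots at the ends of their strands, multiplied by closed dotted loops on the left. The loops act on $M$ by scalars. On $M\otimes V^{\otimes r}\otimes(V^*)^{\otimes t}\cong M^{rt}$, a dot is the sum of a conjugate of $-x_1$ or $-\bar x_1$ by a permutation and an element of the walled Brauer algebra. Therefore
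\begin{equation}\label{image}
\operatorname{im}\Phi^{rt}_M\text{ is the algebra of $M$-diagrammatic endomorphisms of }M^{rt}.
\end{equation}

Evaluations and coevaluations, in either order of $V$ and $V^*$, interchange the operators $\Omega$ and $-\Omega-(m-n)$ which define $\F_z$ and $\E_z$. Thus $X^*$ is left and right adjoint to $X$, and the units and counits are diagrammatic. In particular,
\begin{equation}\label{adj}
\Hom_\g(XM,YM)\cong\Hom_\g(M,X^*YM),
\end{equation}
and $M$-diagrammatic maps on the two sides correspond.

\begin{definition}
A word $X$ is \emph{good} if every homomorphism $M\to XM$ is $M$-diagrammatic.
\end{definition}

\begin{lemma}\label{reduce}
The map $\Phi^{rt}_M$ is surjective if and only if all words with at most $2(r+t)$ letters are good.
\end{lemma}

\begin{proof}
Put $d=r+t$ and $T_d=V^{\otimes d}\otimes(V^*)^{\otimes d}$. Adjunction and flips identify $\End_\g(M^{rt})$ with $\Hom_\g(M,M\otimes T_d)$, respecting diagrammatic maps. For any fixed order of the factors, $M\otimes T_d$ is the direct sum of the $XM$, where $X$ runs over the words with that pattern of $\E$'s and $\F$'s. So by \eqref{image}, $\Phi^{rt}_M$ is surjective if and only if all words with $d$ letters of each sort are good.

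Since $V$ is a diagrammatic retract of $V\otimes V^*\otimes V$, this condition for $d$ implies it for every $d'$ with $1\le d'\le d$. The empty word is good. Finally, if $X$ has unequal numbers of $\E$'s and $\F$'s, then $\Hom_\g(M,XM)=0$.
\end{proof}

Let $\D_M$ be the additive Karoubi envelope of the category with objects $M\otimes T$ and $M$-diagrammatic maps as morphisms. Its morphism spaces are finite dimensional, so it is a Krull-Schmidt category. The functors $\E_z,\F_z$ act on it. Each indecomposable object is a summand of some $XM$, and hence has a type. Let $e_z,f_z$ be the operators induced on the complexified split Grothendieck group of $\D_M$.

\begin{lemma}\label{comm}
If $N\in\D_M$ is indecomposable of type $\gamma$, then
\[
[e_z,f_{z'}]\,[N]=\delta_{zz'}(\gamma_z-\gamma_{z+1})[N].
\]
\end{lemma}

\begin{proof}
The flip $N\otimes V\otimes V^*\to N\otimes V^*\otimes V$ intertwines the two dots on $V$, and also the two dots on $V^*$, up to multiples of $\Omega$ acting on $V\otimes V^*$. The latter map factors through $N$. Hence $\E_z\F_{z'}N$ and $\F_{z'}\E_zN$ become isomorphic in the quotient of $\D_M$ by the morphisms which factor through sums of copies of $N$. In this quotient, the indecomposable objects other than $N$ remain indecomposable and pairwise non-isomorphic. So $[e_z,f_{z'}][N]$ is a multiple of $[N]$.

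To find the multiple, it suffices to show that
\[
\chi(N')=\ch\E_z\F_{z'}N'-\ch\F_{z'}\E_zN'-\delta_{zz'}(\gamma_z-\gamma_{z+1})\ch N'
\]
vanishes for every module $N'$ of type $\gamma$. The function $\chi$ is additive on exact sequences, and it vanishes on Kac modules by (T1). Put $\deg\mu=\sum_{i\le m}(\mu_i-\lambda_i)$. The composition factors $L_\nu$ of the radical of $K_\mu$ satisfy $\deg\nu<\deg\mu$. By iteration, $\chi(L_\mu)$ is a combination of $\chi(L_\nu)$'s with $\deg\nu$ as small as we like. All weights in $\chi(L_\nu)$ have degree at most $\deg\nu+1$, so $\chi(L_\mu)=0$.
\end{proof}

Let $W$ be a finite interval of vertices, or a union of one interval from each coset if the vertices form two cosets of $\Z$. A word is \emph{supported in $W$} if $z,z+1\in W$ for each of its letters $\E_z,\F_z$. Let $\gl_W$ be the general linear Lie algebra on $W$ (respectively, the sum of two such algebras), and put
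\[
\VV=\Lambda(\C^W)\otimes\Lambda(\C^W).
\]
The monomial basis of $\VV$ consists of the labellings of $W$ by $\cx,\dn,\up,\ci$, and the weight of a labelling is its type. The Chevalley generators move particles exactly as in (T1). We let words supported in $W$ act on $\VV$ through these generators. From now on $\gamma$ is the type of $\lambda$, and $\VV_\gamma$ is the corresponding weight space.

\begin{lemma}\label{rel}
Let $X,Y$ be words supported in $W$, and let $c,c'\in\Z^{\ge0}$. If $cX=c'Y$ on $\VV_\gamma$, then $(XM)^{\oplus c}\cong(YM)^{\oplus c'}$ in $\D_M$.
\end{lemma}

\begin{proof}
Let $G$ be the span of the classes $[ZM]$, for all words $Z$ supported in $W$. It is graded by types, which range over the finite set $\{0,1,2\}^W$. By Lemma~\ref{comm}, the operators $e_z,f_z$ and this grading satisfy the defining relations of $\gl_W$, except perhaps the Serre relations.

These hold as well. Indeed, let $(a_{zz'})$ be the Cartan matrix and $z\ne z'$. The operator $(\ad f_z)^{1-a_{zz'}}f_{z'}$ is killed by $\ad e_z$ and by a power of $\ad f_z$, and it has negative weight for the corresponding $\mathfrak{sl}_2$. So it is zero. The same argument applies to the $e_z$'s.

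Thus $G$ is a cyclic $\gl_W$-module with finitely many weights, and it is finite dimensional by the PBW theorem. It is a direct sum of irreducible modules with highest weights in $\{0,1,2\}^W$. All such modules occur in $\VV$. Hence $cX-c'Y$ kills $G_\gamma$, which contains $[M]$. The result follows from the Krull-Schmidt property.
\end{proof}

Next we draw the action of a word. The weight space of a given type has as a basis the sequences of $\dn$'s and $\up$'s on its active vertices. According to the values of the type at $(z,z+1)$, the letter $\F_z$ acts as
\begin{itemize}
\item a \emph{shift} for $(1,0)$ or $(2,1)$: an active label moves by one step;
\item a \emph{cap} for $(1,1)$: $\dn\up,\,\up\dn\mapsto\ci\cx$ and $\dn\dn,\,\up\up\mapsto0$;
\item a \emph{cup} for $(2,0)$: $\cx\ci\mapsto\dn\up+\up\dn$;
\end{itemize}
and as zero otherwise. The letter $\E_z$ acts by the mirror images of these rules. Draw each letter as a shift, cap or cup which crosses the unit interval $(z,z+1)$ once, with vertical lines at the other active vertices. Stack these pictures from bottom to top.

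A \emph{cap system} is a set $A$ of disjoint non-crossing arcs joining active vertices, such that every active vertex under an arc is itself an end of an arc. The other active vertices are \emph{$A$-free}. Let $D_A$ be the operator which deletes the ends of the arcs from a sequence if each arc joins two different labels, and kills the sequence otherwise.

Suppose $X$ maps $\VV_\gamma$ to itself and is not zero there. Its picture consists of $c$ closed loops, a cap system $A$ at the bottom, a reflected cap system $B$ at the top with $|A|=|B|$, and through strands joining the $A$-free vertices to the $B$-free vertices in order. A label is reversed at each turning point of a strand, and a loop can be labelled in two ways. Hence
\begin{equation}\label{picture}
X=2^c\,D_B^{\rm tr}D_A\quad\text{on }\VV_\gamma,
\end{equation}
where tr denotes the transpose. We call $X$ a \emph{closed word} with data $(A,B,c)$. A word supported in $W$ which is not closed either changes the type or kills $M$, by Lemma~\ref{rel}. In both cases $\Hom_\g(M,XM)=0$, so it is good.

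\begin{corollary}\label{typical}
If $\lambda$ is typical, then every word $X$ is good, and $\dim\Hom_\g(M,XM)$ is the multiplicity of $K_\lambda$ in the Kac filtration of $XM$.
\end{corollary}

\begin{proof}
We may assume that $X$ is closed. All active labels of $\lambda$ are $\up$. If $A\ne\emptyset$, then $XM=0$ by (T1) and \eqref{picture}. If $A=\emptyset$, then $XM\cong M^{\oplus2^c}$ in $\D_M$ by Lemma~\ref{rel}.
\end{proof}

Since an atypical weight has $a_1-b_1\in\Z$, we assume until the end of Section~5 that the vertices form a single coset of $\Z$.

\begin{lemma}\label{kachom}
For labels at $z,z+1$, there is a homomorphism $f:K(\dn\up)\to K(\up\dn)$ with $\F_zf\ne0$.
\end{lemma}

\begin{proof}
Let $y$ be the dot on $N=\F_zK(\cx\ci)$. By comparing weights, $\Hom_\g(K(\up\dn),K(\dn\up))=0$. So the nilpotent map $y-z$ preserves the submodule in \eqref{ses}, and it is zero on both sections. It therefore induces a map $f:K(\dn\up)\to K(\up\dn)$.

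Suppose $\F_zf=0$. On $\F_zN\ne0$, the first dot $y_1$ then equals $z$. The flip $s$ preserves $\F_zN=\F_z^2K(\cx\ci)$, and the second dot is $y_2=sy_1s+s=z+s$. This is impossible, as $y_2-z$ is nilpotent and $s^2=1$.
\end{proof}

A cap system $A$ is \emph{admissible} for $K_\lambda$ if each arc joins two different labels of $\lambda$. It is \emph{admissible} for $L_\lambda$ if each arc has $\dn$ at its left end and $\up$ at its right end. We write $\lambda_A$ for the sequence of labels of $\lambda$ on the $A$-free vertices of $W$.

For any cap system $A$, define a word $Z_A$ as follows. Take an innermost arc, shift its left end until it is adjacent to its right end, and apply a cap $\F_z$. Repeat with the remaining arcs. Then $Z_A$ acts as $D_A$, it changes labels only on the intervals spanned by the arcs, and it has $\sum_{(u,v)\in A}(v-u)$ letters.

\begin{lemma}\label{cupless}
Suppose a word $X$ maps $\VV_\gamma$ to $\VV_{\gamma'}$ as $2^cD_A$. If $A$ is not admissible for $M$, then $XM=0$. Otherwise $XM$ is a direct sum of $2^c$ copies of $K_\mu$ if $M=K_\lambda$, or of $L_\mu$ if $M=L_\lambda$, where $\mu$ has type $\gamma'$ and active labels $\lambda_A$ on $W$.
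\end{lemma}

\begin{proof}
Call $\F_z^2$ applied to $\cx\ci$, and $\E_z^2$ applied to $\ci\cx$, \emph{double letters}. They exchange the two labels and multiply by $2$. Shifts and double letters connect any two types on $W$ with the same numbers of $0$'s, $1$'s and $2$'s. So $X$ is proportional on $\VV_\gamma$ to $Z_A$ followed by shifts and double letters. By Lemma~\ref{rel}, it is enough to treat a single shift, cap $\F_z$ or double letter.

For Kac modules this is (T1), together with the fact that an extension of $K_\mu$ by itself in weight modules splits.

For irreducible modules the result is known \cite[\S2]{BS4}, and we recall an argument. Suppose $XK_\lambda\cong K_\mu^{\oplus a}$. Then $XL_\lambda$ is self-dual and is generated by its $\mu$-weight space. So each of its non-zero submodules meets this weight space, which forces $XL_\lambda\cong L_\mu^{\oplus b}$ with $b\le a$. For a shift or a double letter, $X^*X$ acts as $a^2$ on $\VV_\gamma$. Lemma~\ref{rel} and the same bound for $X^*$ then give $b=a$.

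For a cap, the map $\F_zf$ in Lemma~\ref{kachom} is a non-zero endomorphism of $K(\ci\cx)$, hence an isomorphism. So $\F_z$ kills the cokernel of $f$, and $\F_zL(\up\dn)=0$. Finally, $L(\ci\cx)$ is a composition factor of $\F_zK(\dn\up)$, hence of $\F_zL'$ for some irreducible $L'$. By what we have shown, $L'=L(\dn\up)$ is the only possibility.
\end{proof}

Let $M_A$ denote the Kac or irreducible module of Lemma~\ref{cupless} for which $\gamma'$ is weakly increasing on $W$, with $M_A=0$ if $A$ is not admissible. This type $\gamma'$ depends only on $\gamma$ and $|A|$, and its active vertices in $W$ are consecutive.

\begin{proposition}\label{AB}
Let $X$ be a closed word with data $(A,B,c)$. Then
\[
\dim\Hom_\g(M,XM)=2^c\dim\Hom_\g(M_B,M_A).
\]
If $A=B$, then $X$ is good.
\end{proposition}

\begin{proof}
Extend $Z_A,Z_B$ by shifts and double letters to words $Z'_A,Z'_B$ which end at the weakly increasing type. They act as $2^aD_A$ and $2^bD_B$ for some $a,b$. The action of $Z^*$ on $\VV$ is the transpose of that of $Z$. So \eqref{picture} and Lemma~\ref{rel} give
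\[
(XM)^{\oplus2^{a+b}}\cong\big((Z'_B)^*Z'_AM\big)^{\oplus2^c}.
\]
The formula follows from \eqref{adj} and Lemma~\ref{cupless}.

If $A=B$, then $XM\cong(Z_A^*Z_AM)^{\oplus2^c}$ in $\D_M$. By Lemma~\ref{cupless}, $\End_\g(Z_AM)$ is spanned by the identity map, which is diagrammatic. Now apply \eqref{adj}.
\end{proof}

\section{Homomorphisms below the critical degree}

In this section, $X$ is a closed word with $2d$ letters and data $(A,B,c)$, where $d<d(M)$. We assume that $A$ and $B$ are admissible for $M$ and that $A\ne B$. Our aim is to prove that $\Hom_\g(M_B,M_A)=0$. We choose $W$ so large that it contains all labels other than $\up$, and that it begins and ends with long strings of $\up$'s not touched by $X$.

Number the active vertices in $W$ by $1,\dots,N$. For $0\le x\le N$, the \emph{gap} $x$ lies between the active vertices $x$ and $x+1$. Let $A^-(x)$ and $A^+(x)$ be the numbers of arcs of $A$ whose left end, respectively right end, is at most $x$. Define $B^\pm(x)$ in the same way, and put
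\[
\alpha(x)=x-A^-(x)-A^+(x),\qquad\beta(x)=x-B^-(x)-B^+(x).
\]
These are the positions of the gap $x$ in $\lambda_A$ and $\lambda_B$. The number of strands of the picture with one end on each side of the gap $x$ is
\begin{equation}\label{tau1}
2\tau(x):=\big(A^-(x)-A^+(x)\big)+\big(B^-(x)-B^+(x)\big)+|\alpha(x)-\beta(x)|.
\end{equation}
Equivalently,
\begin{equation}\label{tau2}
\tau(x)=\max\{A^-(x)-B^+(x),\ B^-(x)-A^+(x)\}.
\end{equation}
In particular, $\tau(0)=\tau(N)=0$ and $|\tau(x)-\tau(x-1)|\le1$.

Let $h(x)$ be the number of $\dn$'s minus the number of $\up$'s among the active vertices $1,\dots,x$. We say that an obstruction with active vertices $u,\dots,v$ is \emph{dominated} if
\[
\tau(x)\ge\max\{1,|h(x)-h(u-1)|\}\quad\text{for all }u\le x<v.
\]

\begin{lemma}\label{nodom}
No obstruction for $M$ is dominated.
\end{lemma}

\begin{proof}
Each unit interval $(z,z+1)$ inside the gap $x$ is crossed at least $2\tau(x)$ times by the picture of $X$, and each letter accounts for exactly one crossing. So a dominated obstruction would have degree at most $d<d(M)$.
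\end{proof}

For Kac modules we need a vanishing criterion.

\begin{lemma}\label{vanish}
Let $\mu,\nu$ have the same type, and let $z,z+1,\dots,z+e+1$ be active, where $e\ge1$. Suppose that $\mu$ and $\nu$ agree at $z$ and at $z+e+1$, and that in between one of them reads $\dn^e$ and the other reads $\up^e$. Then $\Hom_\g(K_\mu,K_\nu)=0$.
\end{lemma}

\begin{proof}
Suppose that this space is not zero. If $\mu$ reads $\dn\up$ at two adjacent vertices $w,w+1$, then $K_\mu$ is a quotient of a module $\F_wK'$ by \eqref{ses}. Adjunction gives $\E_wK_\nu\ne0$, so $\nu$ has different labels at $w,w+1$. Likewise, if $\nu$ reads $\up\dn$ at $w,w+1$, then $K_\nu$ is a submodule of some $\F_wK''$. So $\E_wK_\mu\ne0$, and $\mu$ has different labels at $w,w+1$.

If $\mu$ reads $\up^e$, one of these two conclusions fails for $w=z$. If $\mu$ reads $\dn^e$, one of them fails for $w=z+e$.
\end{proof}

\begin{proposition}\label{kaccase}
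If $M=K_\lambda$, then $\Hom_\g(M_B,M_A)=0$. In particular, $\lambda_A\ne\lambda_B$.
\end{proposition}

\begin{proof}
Cut the active vertices into pieces at the gaps where $\tau=0$. No strand joins two pieces, so $A$ and $B$ have equally many arcs in each piece. Consider the leftmost piece in which $A$ and $B$ differ. To its left, $\lambda_A$ and $\lambda_B$ agree, and they have at least one term there by our choice of $W$.

We now restrict everything to this piece and renumber its vertices as $1,\dots,N$. This does not change $\tau$, and $\tau(x)\ge1$ for $0<x<N$. Let $x_1<\dots<x_k$ be the gaps inside the piece which separate two different labels. Call them \emph{turns}. They divide the piece into runs.

\smallskip
\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{short}
\tau(x_s)+\tau(x_{s+1})<x_{s+1}-x_s\qquad(1\le s<k).
\end{equation}
Otherwise, choose an $s$ violating \eqref{short} with $l=x_{s+1}-x_s$ minimal. If $l=1$, we have a dominated obstruction $\up\dn\up$ or $\dn\up\dn$. If $l\ge2$, choose $i,j$ with
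\[
1\le i\le\tau(x_s),\qquad1\le j\le\tau(x_{s+1}),\qquad i+j=l.
\]
The run ending at $x_s$ has length at least $i$. For $s=1$ this holds because $x_1\ge\tau(x_1)$. For $s>1$, a length less than $i$ would make $s-1$ violate \eqref{short}, contrary to the minimality of $l$. Similarly, the run starting at $x_{s+1}$ has length at least $j$.

So we have an obstruction $\up^i\dn^{i+j}\up^j$ or $\dn^i\up^{i+j}\dn^j$. At each of its gaps,
\[
\tau(x)\ge\max\{1,\ i-|x-x_s|,\ j-|x-x_{s+1}|\},
\]
which says that it is dominated. In both cases we contradict Lemma~\ref{nodom}.

\smallskip
\noindent\textbf{Step 2.} Let $x=x_s$ and $y=x_{s+1}$. By admissibility, no arc has both ends in the run between $x$ and $y$. Hence $B^-(x)\ge B^+(y)$, and \eqref{tau2} gives
\[
\tau(x)+\tau(y)\ge\big(B^-(x)-A^+(x)\big)+\big(A^-(y)-B^+(y)\big)\ge A^-(y)-A^+(x).
\]
The right-hand side is at least the number of vertices of this run which are ends of arcs of $A$. By \eqref{short}, the run contains an $A$-free vertex. No arc passes over a free vertex, so every arc of $A$ passes over exactly one turn. Thus $A$ consists of a nest of concentric arcs, possibly empty, around each turn. The same is true of $B$.

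\smallskip
\noindent\textbf{Step 3.} It follows that $\lambda_A$ and $\lambda_B$ arise by shortening the runs, the turn $x_s$ moving to $\alpha(x_s)$ and $\beta(x_s)$ respectively. With $x,y$ as in Step~2, we have $A^+(y)=A^-(x)$ and $B^+(y)=B^-(x)$. Therefore
\begin{align*}
\alpha(y)-\beta(x)&=(y-x)-\big(A^-(y)-B^+(y)\big)-\big(A^-(x)-B^+(x)\big)\\
&\ge(y-x)-\tau(y)-\tau(x)>0.
\end{align*}
By symmetry $\beta(y)>\alpha(x)$. Also $\alpha(y)>\alpha(x)$ and $\beta(y)>\beta(x)$ by Step~2. Hence
\begin{equation}\label{interlace}
\max\{\alpha(x_s),\beta(x_s)\}<\min\{\alpha(x_{s+1}),\beta(x_{s+1})\}\qquad(1\le s<k).
\end{equation}

Let $x_s$ be the first turn at which the two nests have different sizes. Then $\alpha$ and $\beta$ agree at the earlier turns, and $e=|\alpha(x_s)-\beta(x_s)|\ge1$. So $\lambda_A$ and $\lambda_B$ agree up to the position $\min\{\alpha(x_s),\beta(x_s)\}$. By \eqref{interlace}, they then read $\dn^e$ and $\up^e$ in some order. They cannot end at this point, since they contain equally many $\dn$'s in the piece. By \eqref{interlace} again, their next terms come from the same run, and so agree.

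Returning to the whole of $W$, where at least one common term precedes the piece, we can apply Lemma~\ref{vanish}.
\end{proof}

\begin{proposition}\label{simplecase}
If $M=L_\lambda$, then $\lambda_A\ne\lambda_B$. Hence $\Hom_\g(M_B,M_A)=0$.
\end{proposition}

\begin{proof}
View the active labels as a path with height function $h$, so that $\dn$ is a step up and $\up$ is a step down. Match each $\dn$ with the first later step which returns to its starting height. The unmatched steps are the $\up$'s at which $h$ reaches a new minimum. Every arc of $A$ or $B$ is a matched pair, and deleting the arcs does not change the heights of the remaining steps.

Suppose that $\lambda_A=\lambda_B$, and let $g$ be the height function of this sequence. Then
\begin{equation}\label{heights}
h(x)=g(\alpha(x))+A^-(x)-A^+(x)=g(\beta(x))+B^-(x)-B^+(x).
\end{equation}
Call a vertex \emph{fixed} if it is free for both $A$ and $B$, and becomes the same step in $\lambda_A$ and in $\lambda_B$. Its through strand is then vertical, so $\tau=0$ at both adjacent gaps. An unmatched vertex is fixed, since it remains the first step which reaches a given height.

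\smallskip
\noindent\textbf{Step 1.} Let $(u,v)$ be a matched pair, let $H=h(u-1)$, and suppose that $u$ and $v$ are not both fixed. We claim that
\begin{equation}\label{depth}
\tau(x)\ge h(x)-H\qquad(u\le x<v).
\end{equation}
Let $l$ be the minimum of $g$ on the closed interval between $\alpha(x)$ and $\beta(x)$. Then
\[
|\alpha(x)-\beta(x)|\ge\big(g(\alpha(x))-l\big)+\big(g(\beta(x))-l\big).
\]
So \eqref{tau1} and \eqref{heights} give $\tau(x)\ge h(x)-l$.

Suppose $l>H$. Then $(u,v)\notin A$, since otherwise $g(\alpha(x))\le H$. In $\lambda_A$, the vertices $u$ and $v$ become the last step before $\alpha(x)$ and the first step after $\alpha(x)$ between the heights $H$ and $H+1$. The same holds for $B$ and $\beta(x)$. As $g>H$ between $\alpha(x)$ and $\beta(x)$, both $u$ and $v$ are fixed, a contradiction. So $l\le H$, proving \eqref{depth}.

\smallskip
\noindent\textbf{Step 2.} Call a gap $x$ a \emph{valley} if the vertices $x,x+1$ read $\up\dn$. Since $A\ne B$, they have different sets of free vertices. So some through strand joins two different vertices $u<u'$. These are steps in the same direction and between the same heights. Hence there is a valley $x$ with $u\le x<u'$, and $\tau(x)>0$.

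At any valley $x$ with $\tau(x)>0$, neither $x$ nor $x+1$ is fixed. So there are matched pairs $(u_0,x)$ and $(x+1,u_1)$. Choose such a valley with $u_1-u_0$ minimal. By \eqref{depth}, we have $\tau(y)\ge h(y)-h(x)\ge1$ for each gap $y$ under either pair. By minimality, no such $y$ is a valley. Therefore the vertices $u_0,\dots,u_1$ read $\dn^i\up^i\dn^j\up^j$ and form a dominated obstruction. This contradicts Lemma~\ref{nodom}.
\end{proof}

Propositions~\ref{AB}, \ref{kaccase} and \ref{simplecase} together give the following.

\begin{theorem}\label{below}
If $d<d(M)$, then all words with at most $2d$ letters are good.
\end{theorem}

\section{Non-diagrammatic homomorphisms in the critical degree}

We now show that Theorem~\ref{below} is sharp. The first lemma allows us to remove arcs from an obstruction.

\begin{lemma}\label{descend}
Let $C$ be a cap system admissible for $M$, and put $M'=Z_CM$. For any words $X,Y$, every $M$-diagrammatic map $XM'\to YM'$ is $M'$-diagrammatic.
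\end{lemma}

\begin{proof}
Write $Z=Z_C$ and $N=Z^*M'$. The given map is $\theta_M$, for a natural transformation $\theta:XZ\to YZ$ defined by a diagrammatic expression. Let $\eta:M\to N$ be the unit and $\epsilon:ZZ^*M'\to M'$ the counit, so that $\epsilon\circ Z\eta=1$. Naturality gives
\[
\theta_M=Y\epsilon\circ\theta_N\circ X(Z\eta).
\]
The maps $\epsilon$ and $\theta_N$ are $M'$-diagrammatic.

By Lemma~\ref{cupless}, $M'$ is a Kac module or an irreducible module. The word $ZZ^*$ acts as $2^{|C|}$ on the corresponding weight space of $\VV$. So Lemma~\ref{rel}, applied to $M'$, shows that $ZZ^*M'$ is a direct sum of copies of $M'$ in $\D_{M'}$. Since $\End_\g(M')=\C$, every homomorphism $M'\to ZZ^*M'$ is $M'$-diagrammatic. In particular, so is $Z\eta$.
\end{proof}

Let $y_1,\dots,y_e$ be the dots and $s_1,\dots,s_{e-1}$ the flips on $N\otimes V^{\otimes e}$. They satisfy the relations of the degenerate affine Hecke algebra, with $y_{a+1}=s_ay_as_a+s_a$. Recall from \cite[\S3.8]{K} that the intertwiners $\phi_a=s_a(y_a-y_{a+1})+1$ satisfy the braid relations, together with
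\[
\phi_ay_b=y_{s_a(b)}\phi_a,\qquad\phi_a^2=1-(y_a-y_{a+1})^2.
\]
So $\phi_w$ is defined for each $w\in\mathfrak S_e$, and
\begin{equation}\label{square}
\phi_{w^{-1}}\phi_w=\prod_{a<b,\ w(a)>w(b)}\big(1-(y_a-y_b)^2\big).
\end{equation}

\begin{lemma}\label{inter}
Let $M'$ be a Kac module or an irreducible module. Let $X$ be a word in $e$ distinct letters $\F_z$, and let $Y$ be its rearrangement by $w\in\mathfrak S_e$. If $\End_\g(XM')=\C$, then every $M'$-diagrammatic map $XM'\to YM'$ is a multiple of $\phi_w$.
\end{lemma}

\begin{proof}
By \eqref{image}, we need only consider the algebra generated by the dots and flips. It preserves the direct sum of the $X'M'$, where $X'$ runs over all rearrangements of $X$. On this sum $y_a-y_{a+1}$ is invertible, and $s_a=(\phi_a-1)(y_a-y_{a+1})^{-1}$. So the algebra acts through the span of the maps $\phi_{w'}f(y_1,\dots,y_e)$, with $f$ a polynomial. Only $w'=w$ contributes to maps $XM'\to YM'$, and $f$ acts on $XM'$ by a scalar.
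\end{proof}

\begin{theorem}\label{above}
If $M$ has an obstruction of degree $d$, then some word with $2d$ letters is not good.
\end{theorem}

\begin{proof}
We first reduce to three or four active vertices. If the obstruction reads $\up\dn\up$ or $\dn\up\dn$, put $k=2$ and $C=\emptyset$, and let $u_0<u_1<u_2$ be its active vertices.

Otherwise it has $2i+2j$ active vertices, and we put $k=3$. Let $u_0<u_1<u_2<u_3$ be those numbered $1,\,2i,\,2i+1,\,2i+2j$. Let $C$ consist of $i-1$ nested arcs between $u_0$ and $u_1$, and $j-1$ nested arcs between $u_2$ and $u_3$.

In all cases $C$ is admissible. At each unit interval of the obstruction, the term $\max\{1,|h_{u_0}(z)|\}$ of Definition~\ref{obs} is one more than the number of arcs of $C$ above it. Hence
\begin{equation}\label{count}
d=(u_k-u_0)+\sum_{(u,v)\in C}(v-u).
\end{equation}
Put $M'=Z_CM$. In its weight diagram, $u_0,\dots,u_k$ are the only active vertices in $[u_0,u_k]$.

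For $1\le l\le k$, choose a word $P_l$ which contains each $\F_z$ with $u_{l-1}\le z<u_l$ exactly once, subject to the following rule. For $u_{l-1}<z<u_l$, the letter $\F_{z-1}$ is applied before $\F_z$ if $z$ is labelled $\ci$ for $M'$, and after $\F_z$ if $z$ is labelled $\cx$. At each such $z$, the particle which enters and the particle which leaves must be of the same kind. Thus, on labellings with these intermediate labels, $P_l$ moves one particle from $u_{l-1}$ to $u_l$, just as a single letter would if the two vertices were adjacent. Put
\[
X=P_k\cdots P_2P_1,\qquad Y=P_1P_2\cdots P_k.
\]
Both words lead to the type with $\ci$ at $u_0$, with $\cx$ at $u_k$, and with $u_1,\dots,u_{k-1}$ active. The word $X$ acts as $D_{\{(u_0,u_1)\}}$, and $Y$ acts as $D_{\{(u_{k-1},u_k)\}}$. By Lemma~\ref{cupless}, $XM'$ and $YM'$ are both Kac modules or both irreducible modules. Let $w$ be the permutation which rearranges $X$ into $Y$.

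We claim that some homomorphism between $XM'$ and $YM'$, in one direction or the other, is not $M'$-diagrammatic.

\smallskip
\noindent\textbf{Case 1:} $M'$ is a Kac module and $u_0,u_1,u_2$ read $\up\dn\up$ or $\dn\up\dn$ with $k=2$, or $M'$ is irreducible and $u_0,\dots,u_3$ read $\dn\up\dn\up$.

Here $XM'\cong YM'$. If all homomorphisms in both directions were $M'$-diagrammatic, Lemma~\ref{inter} would show that $\phi_w:XM'\to YM'$ and $\phi_{w^{-1}}:YM'\to XM'$ are isomorphisms. The dots act on $XM'$ by scalars, namely the indices of the letters of $X$. The letters $\F_{u_1-1}$ and $\F_{u_1}$ occur in opposite orders in $X$ and $Y$. So one factor of \eqref{square} vanishes on $XM'$, a contradiction.

\smallskip
\noindent\textbf{Case 2:} $M'$ is a Kac module and $u_0,\dots,u_3$ read $\up\dn\dn\up$ or $\dn\up\up\dn$.

One of the Kac modules $XM',YM'$ reads $\dn\up$ at $u_1,u_2$, the other reads $\up\dn$, and all their remaining labels agree. Shifts do not change the dimension of a space of homomorphisms, by adjunction and Lemma~\ref{cupless}. So Lemma~\ref{kachom} gives a non-zero homomorphism from one of them to the other.

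On the other hand, consider the rearrangement $X'=P_3P_1P_2$. Passing from $X$ to $X'$ reverses the pairs of letters from $P_1$ and $P_2$. Passing from $X'$ to $Y$ reverses the pairs with exactly one letter from $P_3$. No pair is reversed twice, so $\phi_w$ and $\phi_{w^{-1}}$ factor through $X'M'$. But $P_2M'=0$, since $u_1$ and $u_2$ have the same label. By Lemma~\ref{inter}, all $M'$-diagrammatic maps between $XM'$ and $YM'$ are zero. This proves the claim.

\smallskip
By Lemma~\ref{descend}, the homomorphism in the claim is not $M$-diagrammatic either. By \eqref{adj}, one of the words $Z_C^*X^*YZ_C$ and $Z_C^*Y^*XZ_C$ is not good. Each of them has $2d$ letters by \eqref{count}.
\end{proof}

\section{Super Schur-Weyl duality}

In this section $\lambda$ is again an arbitrary integral dominant weight. We are ready to prove our main result.

\begin{theorem}\label{main}
Let $M$ be $K_\lambda$ or $L_\lambda$, and let $r,t\in\Z^{\ge0}$.
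\begin{enumerate}
\item The map $\Phi^{rt}_M:\Baff\to\End_\g(M^{rt})^{\rm op}$ is surjective if and only if $r+t<d(M)$.
\item If $M=K_\lambda$ and $r+t<d(M)$, then
\[
\dim\End_\g(M^{rt})=\dim\End_{\g_{\bar0}}\big(L^0_\lambda\otimes V^{\otimes(r+t)}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{reduce}, by Corollary~\ref{typical} if $\lambda$ is typical, and by Theorems~\ref{below} and \ref{above} otherwise.

For (2), put $d=r+t$. We show that, for each word $X$ with $2d$ letters, $\dim\Hom_\g(M,XM)$ equals the multiplicity of $K_\lambda$ in the Kac filtration of $XM$. By Corollary~\ref{typical} we may take $\lambda$ atypical. Both numbers are zero unless $X$ is closed, so let $X$ have data $(A,B,c)$. By (T1) and \eqref{picture}, the multiplicity is $2^c$ if $A,B$ are admissible and $\lambda_A=\lambda_B$, and is zero otherwise. By Propositions~\ref{AB} and \ref{kaccase}, both numbers are $2^c$ if $A=B$ is admissible, and both are zero in every other case.

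Summing over $X$, we see that $\dim\End_\g(M^{rt})$ is the multiplicity of $K_\lambda$ in $K_\lambda\otimes V^{\otimes d}\otimes(V^*)^{\otimes d}$. This is the multiplicity of $L^0_\lambda$ in the semisimple $\g_{\bar0}$-module $L_\lambda^0\otimes V^{\otimes d}\otimes(V^*)^{\otimes d}$, as required.
\end{proof}

\begin{corollary}\label{all}
The map $\Phi^{rt}_{K_\lambda}$ is surjective for all $r,t$ if and only if $\lambda$ is typical. The map $\Phi^{rt}_{L_\lambda}$ is surjective for all $r,t$ if and only if the sequence of active labels of $\lambda$ contains no string $\dn^i\up^i\dn^j\up^j$ with $i,j\ge1$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{finite} and Definition~\ref{obs}.
\end{proof}

Now take $\lambda=\lambda_{pq}$ with $p,q\in\C$. With the signs in \eqref{action}, the parameters are
\[
\omega_0=m-n,\qquad\omega_1=nq-mp,\qquad\omega_k=-(p+q-m)\omega_{k-1}-p(q-m)\omega_{k-2}\quad(k\ge2),
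\]
and the action factors through the level two walled Brauer algebra
\[
\Bpq=\Baff\big/\big\langle(x_1+p)(x_1+q-m),\ (\bar x_1-p+n)(\bar x_1-q)\big\rangle;
\]
see \cite[\S5]{RS}. This algebra has dimension $2^{r+t}(r+t)!$ for all $r,t$, by \cite{RS2} or \cite[Theorem~1.5]{BCNR}.

Let $u_m(a)=\sum_\eta(f^\eta)^2$, where $\eta$ runs over the partitions of $a$ with at most $m$ rows, and $f^\eta$ is the number of standard $\eta$-tableaux. Put
\[
N_d=\sum_{a=0}^d\binom da^2u_m(a)\,u_n(d-a).
\]

\begin{theorem}\label{level2}
Let $p,q\in\C$ and $d=r+t$. Let $M=K_{\lambda_{pq}}$, and let $\Phi:\Bpq\to\End_\g(M^{rt})^{\rm op}$ be the induced map.
\begin{enumerate}
\item If $d\le\min\{m,n\}$, then $\Phi$ is an isomorphism. Otherwise $\Phi$ is not injective.
\item If $p-q\notin\Z$, or $p-q\le-m$, or $p-q\ge n$, then $\Phi$ is surjective. Otherwise, $\Phi$ is surjective if and only if $d$ is less than the number in \eqref{closed}, where
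\[
k=\min\{m,\ n,\ m+p-q,\ n-p+q\}.
\]
\item Whenever $\Phi$ is surjective, its kernel has dimension $2^dd!-N_d$.
\item If $M$ is replaced by $L_{\lambda_{pq}}$, the corresponding map is surjective for all $p,q,r,t$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\lambda_{pq}$ we have
\[
\{a_i\}=\{p-m+1,\dots,p\},\qquad\{b_j\}=\{q-m+1,\dots,q-m+n\}.
\]
These sets are disjoint exactly in the three cases listed in (2). Otherwise they have $k$ common elements. The weight diagram then consists of infinitely many $\up$'s, followed by $c_-$ inactive vertices, $\dn^k$, $c_+$ inactive vertices and infinitely many $\up$'s. Here $c_-+c_++2k=m+n$. There is no obstruction for $L_{\lambda_{pq}}$, which proves (4).

If $k=1$, the only obstruction for $M$ reads $\up\dn\up$, and its degree is $c_-+c_++2=m+n$. If $k\ge2$, the obstructions read $\up^i\dn^k\up^j$ with $i+j=k$, and their degrees are $i^2+j^2+1+ic_-+jc_+$. This proves \eqref{closed}, and hence (2). In both cases
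\begin{equation}\label{large}
d(M)\ge k+c_-+c_++1=m+n-k+1>\min\{m,n\}.
\end{equation}

The module $L^0_{\lambda_{pq}}$ is one dimensional. Classical Schur-Weyl duality for $\gl_m\oplus\gl_n$ gives $\dim\End_{\g_{\bar0}}(V^{\otimes d})=N_d$. So (3) follows from Theorem~\ref{main}(2).

We have $u_m(a)\le a!$, with equality if and only if $a\le m$. Thus $N_d\le2^dd!$, with equality if and only if $d\le\min\{m,n\}$. In that range $\Phi$ is surjective by (2) and \eqref{large}, so it is an isomorphism by (3).

Finally, let $d>\min\{m,n\}$. In a PBW basis of $M$, the matrices of the operators \eqref{action} are polynomial in $p$. The algebra which they generate has dimension $N_d$ whenever $p-q\notin\Z$. By semicontinuity of rank, its dimension is at most $N_d<2^dd!$ for every $p$. So $\Phi$ is not injective.
\end{proof}

\begin{example}
For $m=n$ and $\lambda=0$, formula \eqref{closed} gives $d(K_0)=\lceil m^2/2\rceil+1$. When $m=1$, the failure in degree $2$ can be seen directly. The module $K_0\otimes V^{\otimes2}$ is the direct sum of the irreducible modules $K_{2\varepsilon_1}$, $K_{2\varepsilon_2}$ and two copies of $K_{\varepsilon_1+\varepsilon_2}$. The submodule $\operatorname{soc}(K_0)\otimes V^{\otimes2}$ contains just one copy of $K_{\varepsilon_1+\varepsilon_2}$. It is stable under the affine Hecke algebra, but not under the full endomorphism algebra.

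Irreducibility alone does not guarantee the duality. For $\gl_{2|2}$, the weight $\lambda=(1,0\,|\,0,-1)$ reads $\dn\up\dn\up$ on the vertices $-1,0,1,2$. So $\Phi^{rt}_{L_\lambda}$ is surjective if and only if $r+t\le2$.
\end{example}

\begin{remark}
Theorem~\ref{level2} gives the dimension of the kernel throughout the surjective range, but we do not give generators for it. In degrees $r+t\ge d(M)$, Proposition~\ref{AB} still expresses $\dim\End_\g(M^{rt})$ in terms of homomorphisms between Kac modules, or between irreducible modules. We do not compute the codimension of the image in those degrees.
\end{remark}

\end{document}
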